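\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ot{\otimes}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}

\begin{document}
\title[Moln\'ar's theorem on partial isometries]
{An elementary proof of Moln\'ar's theorem on automorphisms of the set of
partial isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Moln\'ar's description of the
bijections of the set of partial isometries on a complex Hilbert space of
dimension at least three that preserve order and orthogonality in both
directions. Neither continuity nor separability is assumed. The proof uses
no theorem of Wigner, Uhlhorn or Gleason type and no projective geometry.
Its main tool is Parseval's identity.
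\end{abstract}
\maketitle

The symmetries of a quantum system can be recognized from the orthogonality
relation alone. By Uhlhorn's version of Wigner's theorem \cite{Uhlhorn}, in
dimension at least three every bijection of the rank-one projections which
preserves orthogonality in both directions comes from a unitary or an
antiunitary operator. Moln\'ar \cite[Theorem 1]{Molnar} obtained a
counterpart for partial isometries. He determined the bijections which
preserve their order and orthogonality in both directions and are norm
continuous at some nonzero point. His proof applies the theorem on
projections to finite-dimensional corners, controls the phases through the
continuous characters of the circle, glues the local maps into a linear or
conjugate-linear map on the finite rank operators, and concludes with a
structure theorem for Jordan triple isomorphisms.

Friedman and Peralta \cite{FP} extended the result, still under a continuity
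hypothesis, to atomic JBW$^*$-triples without rank-one factors. Their work,
like the related work of Hamhalter \cite{Hamhalter}, uses a Jordan version
of Gleason's theorem. Jia and Ji \cite{JJ} treat the bijections which
preserve only the order, in finite dimensions, starting from the fundamental
theorem of projective geometry. They also report that the continuity
hypothesis in Moln\'ar's theorem has already been removed (see reference~8
of \cite{JJ}; we have not seen that paper and cannot compare its proof with
ours). Thus we make no claim of novelty for the statement below.

The purpose of this note is to prove the theorem from first principles. The
idea is that rank-one partial isometries, unlike rank-one projections,
remember phases. One can therefore read off from the given transformation a
map on unit \emph{vectors}, rather than on rays, and Parseval's identity
forces this map to be unitary or antiunitary. The argument is the same in
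finite and infinite dimensions.

Several devices in the proof are borrowed. Passing to double orthogonal
complements and normalizing the image of the identity both occur in
\cite{Molnar}. The argument with rows and columns is standard in Hua's
geometry of matrices \cite{Hua} and in the study of rank-one preservers
\cite{OS}. Defining the implementing map from a single column is the usual
way to show that automorphisms of operator algebras are spatial (see, e.g.,
\cite{Chernoff}). The reduction to a scalar function which must be the
identity or the conjugation is familiar from Bargmann's proof of Wigner's
theorem \cite{Bargmann}. No result of these papers is needed.

\medskip

Let us fix the notation. Throughout, $H$ is a complex Hilbert space, its
inner product is linear in the first variable, and $S$ is its unit sphere.
Square brackets denote linear span, and $\D$ is the closed unit disc in $\C$.
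We write $PI(H)$ for the set of partial isometries on $H$. For
$P,Q\in PI(H)$, the relation $P\leq Q$ means that $Q$ agrees with $P$ on the
initial space of $P$; the initial and final spaces of $P$ then lie in those
of $Q$. The relation $P\perp Q$ means that $P^*Q=PQ^*=0$. Both relations are
preserved by taking adjoints and by multiplying by a fixed unitary.

The set $PI_1(H)$ of rank-one partial isometries consists of the operators
\[
x\ot y\colon z\mapsto \la z,y\ra x \qquad (x,y\in S).
\]
The initial space of $x\ot y$ is $[y]$ and its final space is $[x]$. We shall
use three simple facts about $x,x',y,y'\in S$ and $R\in PI(H)$ (compare
\cite[Section 2]{JJ}).
\begin{itemize}
\item[(a)]
$x\ot y\leq R$ if and only if $Ry=x$. Hence $PI_1(H)$ is the set of minimal
nonzero elements of $PI(H)$, and a partial isometry is determined by the
elements of $PI_1(H)$ below it.
\item[(b)]
$x\ot y\perp x'\ot y'$ if and only if $x\perp x'$ and $y\perp y'$.
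\item[(c)]
If $\la x,x'\ra=\la y,y'\ra$, then $Ay=x$ and $Ay'=x'$ for some unitary $A$.
Indeed, these two equations define a linear isometry of $[y,y']$ onto
$[x,x']$, and a linear isometry between finite-dimensional subspaces extends
to a unitary.
\end{itemize}

\begin{theorem}
Let $\dim H\geq 3$, and let $\phi$ be a bijection of $PI(H)$ such that
\[
P\leq Q \iff \phi(P)\leq\phi(Q), \qquad
P\perp Q \iff \phi(P)\perp\phi(Q)
\]
for all $P,Q\in PI(H)$. Then there are operators $U,V$ on $H$, both unitary
or both antiunitary, such that either
\[
\phi(R)=URV \qquad (R\in PI(H))
\]
or
\[
\phi(R)=UR^*V \qquad (R\in PI(H)).
\]
\end{theorem}

\begin{proof}
By (a), $\phi$ restricts to a bijection of $PI_1(H)$. Call the set of all
elements of $PI_1(H)$ with a given one-dimensional final space a \emph{row},
and the set of all those with a given one-dimensional initial space a
\emph{column}.

\smallskip
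\emph{We first show that $\phi$ respects rows and columns.}
For $X\subset PI_1(H)$, let $X^\perp$ be the set of elements of $PI_1(H)$
orthogonal to all members of $X$. Take $P=x\ot y$ and $Q=x'\ot y'$ in
$PI_1(H)$, and put $M=[x,x']$, $N=[y,y']$. By (b), $\{P,Q\}^\perp$ consists
of the $u\ot v$ with unit vectors $u\in M^\perp$, $v\in N^\perp$. Both
$M^\perp$ and $N^\perp$ are nonzero since $\dim H\geq3$, so
\[
\{P,Q\}^{\perp\perp}=\{u\ot v : u\in M\cap S,\ v\in N\cap S\}.
\]
This set contains no orthogonal pair exactly when $\dim M=1$ or $\dim N=1$,
that is, when $P$ and $Q$ share a row or a column. Thus $\phi$ preserves the
latter relation in both directions.

A set of pairwise related elements lies in a single row or column. For if
two members have different final spaces, then they have the same initial
space; any other member differs from one of them in its final space, and so
has that initial space too. Hence the rows and columns are the maximal sets
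of pairwise related elements, and $\phi$ permutes them. Two distinct such
sets are disjoint precisely when they are of the same kind. So $\phi$ either
preserves the two kinds or interchanges them. In the second case we replace
$\phi$ by $R\mapsto\phi(R^*)$.

There are now permutations $\alpha,\beta$ of the one-dimensional subspaces
of $H$ such that $\phi(x\ot y)$ has final space $\alpha[x]$ and initial space
$\beta[y]$. If $A$ is unitary, then $Ay\ot y\leq A$, so $\phi(A)$ maps
$\beta[y]$ isometrically onto $\alpha[Ay]$ for every $y\in S$. Hence
$\phi(A)$ is unitary. Replacing $\phi$ by $R\mapsto\phi(I)^*\phi(R)$, and
changing $\alpha$ accordingly, we may assume that $\phi(I)=I$. The case $A=I$
then gives $\alpha=\beta$, and so
\begin{equation}\label{E:lines}
\phi(A)\,\alpha[y]=\alpha[Ay] \qquad (A \text{ unitary},\ y\in S).
\end{equation}

\smallskip
\emph{Next we construct a bijection $U\colon S\to S$ such that}
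\begin{equation}\label{E:tensor}
\phi(x\ot y)=Ux\ot Uy \qquad (x,y\in S).
\end{equation}
Fix $e\in S$ and a unit vector $e'\in\alpha[e]$. Since $\phi$ maps the column
with initial space $[e]$ onto the column with initial space $[e']$, the
formula
\[
\phi(x\ot e)=Ux\ot e' \qquad (x\in S)
\]
defines a bijection $U$ of $S$, and $[Ux]=\alpha[x]$.

Let $x,y\in S$. As $\dim H\geq 3$, there is $w\in S$ orthogonal to $x-y$ and
$y-e$. By (c) there are unitaries $A,B$ with
\[
Be=y,\qquad Ay=x,\qquad Aw=Bw=w.
\]
By \eqref{E:lines}, the linear operator $\phi(AB)^{-1}\phi(A)\phi(B)$ leaves
every one-dimensional subspace invariant, so it is a scalar. Since $w\ot w$
lies below $A$, $B$, $AB$ and $I$, the operators $\phi(A)$, $\phi(B)$,
$\phi(AB)$ and $\phi(I)=I$ all agree on $\alpha[w]$. The scalar is therefore
$1$, that is, $\phi(AB)=\phi(A)\phi(B)$.

From $y\ot e\leq B$ and $x\ot e\leq AB$ we get $\phi(B)e'=Uy$ and
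$\phi(AB)e'=Ux$. Hence $\phi(A)Uy=Ux$. But $\phi(x\ot y)$ lies below
$\phi(A)$ and has initial space $[Uy]$, which proves \eqref{E:tensor}.

\smallskip
\emph{Finally, we show that $U$ extends to a unitary or an antiunitary.}
Let $x,x',y,y'\in S$ satisfy $\la x,x'\ra=\la y,y'\ra$, and take $A$ as in
(c). By (a) and \eqref{E:tensor}, the unitary $\phi(A)$ sends $Uy$ to $Ux$
and $Uy'$ to $Ux'$, so $\la Ux,Ux'\ra=\la Uy,Uy'\ra$. Thus there is a
function $h\colon\D\to\D$ with
\[
\la Ux,Uy\ra=h(\la x,y\ra) \qquad (x,y\in S),
\]
and clearly $h(1)=1$. Applying (b) and \eqref{E:tensor} to $x\ot x$ and
$y\ot y$, we see that $x\perp y$ if and only if $Ux\perp Uy$. Hence $h(0)=0$,
and the bijection $U$ preserves maximal orthogonal subsets of $S$. So if
$(e_j)$ is an orthonormal basis, then so is $(Ue_j)$, and Parseval's identity
for $\la Ux,Uy\ra$ reads
\[
h(\la x,y\ra)=\sum_j h(\la x,e_j\ra)\,h(\la e_j,y\ra).
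\]
Taking $x,y$ in the span of three basis vectors, we obtain
\[
h(a_1b_1+a_2b_2+a_3b_3)=h(a_1)h(b_1)+h(a_2)h(b_2)+h(a_3)h(b_3)
\]
for all unit vectors $a,b\in\C^3$.

Let $s,t\in\D$, and let each $*$ denote an entry chosen to make the norm
equal to $1$. The choice $a=(s,*,0)$, $b=(t,0,*)$ gives $h(st)=h(s)h(t)$.
The choice $a=(s/\sqrt2,t/\sqrt2,*)$, $b=(1/\sqrt2,1/\sqrt2,0)$ then gives
$h((s+t)/2)=h(1/2)(h(s)+h(t))$. Putting $s=t=1$ shows that $h(1/2)=1/2$, so
\[
h\Big(\frac{s+t}2\Big)=\frac{h(s)+h(t)}2 \qquad (s,t\in\D).
\]
In particular $h(-s)=-h(s)$ and $h(s/2)=h(s)/2$. Since $|h|\leq1$, it follows
that $|h(s)|\leq 2^{-n}$ whenever $|s|\leq 2^{-n}$, and the identity
$h(s)-h(t)=2h((s-t)/2)$ shows that $h$ is continuous. A continuous function
which preserves midpoints is affine, so
$h(s)=\operatorname{Re}s+h(i)\operatorname{Im}s$. As $h(i)^2=h(-1)=-1$, the
function $h$ is the identity or the conjugation. Accordingly, the expansion
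\[
Ux=\sum_j h(\la x,e_j\ra)\,Ue_j \qquad (x\in S)
\]
exhibits $U$ as the restriction of a unitary or an antiunitary operator,
which we also call $U$.

In both cases $Ux\ot Uy=U(x\ot y)U^{-1}$. By \eqref{E:tensor}, the order
automorphism $R\mapsto U^{-1}\phi(R)U$ fixes every element of $PI_1(H)$, so
it is the identity by (a). Undoing the two normalizations, we find that the
original map is $R\mapsto (WU)RU^{-1}$ or $R\mapsto (WU)R^*U^{-1}$ for some
unitary $W$. The operators $WU$ and $U^{-1}$ are both unitary or both
antiunitary, as required.
\end{proof}

\begin{remark}
The two formulas in the theorem, each with its unitary and its antiunitary
case, are the four forms listed in \cite[Theorem 1]{Molnar}. All four are
isometric for the operator norm, so the continuity assumed there follows
from the other hypotheses. The hypothesis on orthogonality was used above
only for rank-one partial isometries. It cannot be dropped altogether, as the
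order automorphisms found in \cite{JJ} show.
\end{remark}

\end{document}
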